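\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\F}{\mathcal F}

\title{The Multiple-Choice Secretary Problem with Independent Sampling:\\ Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each element of an unknown instance is shown in advance with probability $p$, and the others arrive online. We may keep $k$ online elements, and our regret is the expected number of the $k$ best that we miss. For $k=1$, Correa et al.\ found the optimal regret in adversarial and in random order. For large $k$ we determine its leading constant, in both orders and for every sampling rate.

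In adversarial order the optimal regret is $(1+o(1))\sqrt{2k/(\pi p)}$. A deterministic rule attains this bound, per unit of rank, on the $k$-fold union of every matroid, even when the order is chosen with full knowledge of the instance and the sample. In random order the optimal regret is $(c(p)+o(1))\sqrt k$, where $c(p)$ is given by a scalar differential equation. At $p=1/2$ it is $1/\sqrt\pi$, exactly half the adversarial constant. At $p=0$ it shows that the best comparison-based algorithm for Kleinberg's multiple-choice secretary problem has ratio $1-(c(0)+o(1))/\sqrt k$, with $c(0)\approx0.96$. Finally, the two orders do not interpolate at this scale: if any fixed positive fraction of the arrivals is timed by an adversary, the optimal constant is the fully adversarial one.
\end{abstract}

\section{Introduction}

The secretary problem asks for the best element of a sequence under irrevocable decisions. How well this can be done depends on what is known about the values and on who controls the order. Correa, Cristi, Feuilloley, Oosterwijk and Tsigonias-Dimitriadis~\cite{CCFOT} measured both effects in one model, in which each element is revealed beforehand with probability $p$. They found the optimal success probability for every $p$. In adversarial order it grows from $0$ to $1/e$. In random order it grows from $1/e$ to the full-information value $0.58$ of Gilbert and Mosteller~\cite{GM66}. They also proposed studying arrival models between these two.

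Most applications of the problem select many elements, and there the picture is much less precise. Kleinberg~\cite{K05} showed that with $k$ choices and no sample one can obtain a $1-5/\sqrt k$ fraction of the optimum, and that the order $1/\sqrt k$ is necessary. A constant-rate sample does not change this order for the objective studied here, and, given such a sample, neither does adversarial arrival. The worth of data and of random order therefore lies entirely in the leading constant. To our knowledge that constant was not known for any $p$ in either order. This paper determines it.

\paragraph{The problem.}
Let $M$ be a matroid of rank $r$ on a set $E$ of $n$ elements with distinct unknown values. Its \emph{$k$-fold union} $M^k$ is the matroid whose independent sets are the unions of $k$ independent sets of $M$. For $T\subseteq E$, let $\OPT_k(T)$ be the set chosen from $T$ by the greedy algorithm for $M^k$, scanning from best to worst.

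Each element joins the sample $S$ independently with probability $p$. Throughout, $q=1-p$. The algorithm sees $S$, then sees the elements of $V=E\setminus S$ one at a time, and irrevocably selects a set $A\subseteq V$ that is independent in $M^k$. Its \emph{regret} is
\[
\E\,|\OPT_k(V)\setminus A| .
\]
In the \emph{cardinality case}, $M$ has rank one and no loops, so we choose at most $k$ elements and aim for the $k$ best of $V$. If also $k=1$, the regret is the failure probability of~\cite{CCFOT}.

The order is governed by a parameter $\rho\in[0,1]$. Each online element is independently \emph{red} with probability $\rho$ and \emph{green} otherwise. Green elements arrive at independent uniform times. An adversary who knows the values, the sample and the colors sets the times of the red ones. The algorithm does not see colors, but may read arrival times to any fixed finite precision. Thus $\rho=0$ is random order and $\rho=1$ is adversarial order. We write $R_\rho(k,p)$ for the least worst-case regret in the cardinality case, where the worst case ranges over $n$, the values and the adversary. An algorithm is \emph{ordinal} if it uses values only through comparisons.

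\paragraph{Our results.}
The table gives the limit of $R_\rho(k,p)/\sqrt k$. Decimal entries are numerical evaluations and are not used in any proof.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $0<p<1$ & $p=0$ & $p=1/2$ & $p\to1$\\
\hline
Random order, $\rho=0$ & $c(p)$, see \eqref{eq:ode} & $0.96$ & $1/\sqrt\pi$ & $0.48$\\
Every fixed $\rho\in(0,1]$ & $\sqrt{2/(\pi p)}$ & & $2/\sqrt\pi$ & $0.80$\\
\hline
\end{tabular}
\end{center}

In adversarial order the cardinality case is asymptotically the hardest one. Theorem~\ref{thm:AO} gives a deterministic ordinal rule with regret $r(\sqrt{2k/(\pi p)}+O(1))$ on $M^k$, for every matroid $M$ and every order. There is no dependence on $n$ and no logarithmic factor in $r$. Theorem~\ref{thm:mixed} shows that no algorithm has a better constant, already in the cardinality case and for every fixed $\rho>0$. This answers the interpolation question for large $k$ in the model above: a small share of adversarial arrivals removes the whole first-order benefit of random order.

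In random order, Theorem~\ref{thm:RO} gives the optimal constant in the cardinality case. It is attained by a threshold that reacts linearly to the unused capacity. Corollary~\ref{cor:value} transfers the case $p=0$ to the total-value objective and replaces Kleinberg's constant $5$ by the optimal one for ordinal algorithms.

These results have three limits. The constants are sharp as $k\to\infty$ and not for fixed $k$: for $k=1$ and $p\to1$ we select a $1-\ln2$ fraction of the optimum of any matroid, while the rank-one value is $1/e$. The random-order constant is proved only in the cardinality case. For total value, optimality is proved only among ordinal algorithms, although the lower bounds on regret hold for all algorithms.

\paragraph{Further related literature.}
The single-choice problem with a sample goes back to Campbell and Samuels~\cite{CS81}; see also~\cite{KNR20,NV23}. For fixed $k$ and $p=0$, optimal ordinal rules are described by linear programs~\cite{BJS14,CCJ15}, which have not yielded the large-$k$ constant. Our objective is the intersection objective of Soto, Turkieltaub and Verdugo~\cite{STV21}. They obtained $1-\ln2$ for all matroids in random order, and our count of correct against incorrect candidates is in the spirit of theirs. For total value on $k$-fold unions in random order, the ratio $1-O(\sqrt{\log n/k})$ is due to~\cite{GHKQ}.

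The matroid secretary problem was recently solved with the optimal ratio $1/e$, along with the single-sample prophet inequality for oblivious orders~\cite{Easy}. Against an adversary who sees everything, the value ratio is $1/2$ for known distributions~\cite{ABHM}, and one sample gives a very small constant~\cite{OAI}. Those theorems concern total value or individual elements and do not imply ours. Mixtures of random and adversarial arrivals were introduced in~\cite{BGSZ20,KM20}, with adversarially chosen colors. Section~\ref{sec:pfAO} uses a chain of saturated flats, as in the principal-partition approach of Soto~\cite{S13}, and a correlation-gap estimate similar to that of Yan~\cite{Y11}.

\paragraph{Outline of the paper.}
Sections~\ref{sec:AO} and~\ref{sec:RO} present the algorithms and the main steps for the two orders. Section~\ref{sec:know} records what the algorithms need to know. The remaining proofs are in Sections~\ref{sec:pfAO} and~\ref{sec:pfRO}. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $p$ and $\rho$, but not on $n$, $k$ or $M$. We write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$.

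\section{Overview for adversarial order}\label{sec:AO}

Fix an integer $m$ with $k\le m\le k/q$ and put $h=m-k$. Call an online element $e$ a \emph{candidate} if $e\in\OPT_h(S\cup\{e\})$. The \emph{$h$-layer algorithm} accepts every candidate that keeps $A$ independent in $M^k$. In the cardinality case its threshold is the $h$-th best sample, as in the single-choice rule of~\cite{CCFOT}.

\begin{theorem}\label{thm:AO}
Let $p\in(0,1)$ and $\delta=\E|\Bin(m,q)-k|$. For every matroid and every arrival order, even one that depends on the values and on $S$, the $h$-layer algorithm satisfies
\[
\E|A\cap\OPT_k(V)|\ \ge\ \Big(1-\frac{\delta}{pk}\Big)\,\E|\OPT_k(V)| .
\]
For $m=\lfloor k/q\rfloor$ its regret is at most $r\big(\sqrt{2k/(\pi p)}+O(1)\big)$.
\end{theorem}

For $k=1$ and $m=\lfloor(\ln2)/q\rfloor$, the factor tends to $1-\ln2$ as $p\to1$.

\subsection{The guarantee of the $h$-layer algorithm}

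We compare both the candidates and the online optimum with the fixed set $G=\OPT_m(E)$. The next lemma, proved in Section~\ref{sec:lem}, says that sampling disturbs $G$ no more than it does in the cardinality case.

\begin{lemma}\label{lem:sample}
Let $T$ contain each element independently with probability $x$. Let $b\ge0$ be an integer, $O=\OPT_b(T)$ and $\mu=\E\min\{b,\Bin(m,x)\}$. Then
\[
\E|O\cap G|\ge\mu\frac{|G|}m,\qquad
\E\big[2|O\cap G|-|O|\big]\ge(2\mu-b)\frac{|G|}m,\qquad
\E|O|\le\max\{b,xm\}\frac{|G|}m .
\]
\end{lemma}

Passing through $G$ is a triangle inequality, which would normally lose a constant factor. It loses nothing here, because a surplus of samples in $G$ is exactly a deficit of online elements in $G$.

We will use the following normal approximation~\cite{G10}. Let $d_W$ be the Wasserstein distance, the largest difference in expectation over $1$-Lipschitz functions. If $\Sigma$ is a sum of i.i.d.\ copies of $\zeta$ and $\Sigma'$ is normal with the same mean and variance, then
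\begin{equation}\label{eq:clt}
d_W(\Sigma,\Sigma')\le \E|\zeta-\E\zeta|^3/\operatorname{Var}\zeta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:AO}]
Let $Q$ be the set of candidates and $O=\OPT_k(V)$. In any order, $A$ is a maximal independent subset of $Q$, so $|A|\ge|Q\cap O|$. As $Q$ and $O$ are subsets of $V$,
\begin{equation}\label{eq:count}
|A\cap O|\ \ge\ |Q\cap O|-|Q\setminus O|\ =\ 2|Q\cap O|-|Q|\ \ge\ \big(2|Q\cap G|-|Q|\big)+2|O\cap G|-2|V\cap G| .
\end{equation}
The event $e\in\OPT_h(S\cup\{e\})$ does not depend on whether $e$ is sampled. Hence $\Prob(e\in Q)=(q/p)\,\Prob(e\in\OPT_h(S))$.

Since $h=m-k$, we have $\E|\Bin(m,p)-h|=\delta$. The identity $2\min\{a,b\}=a+b-|a-b|$ gives
\[
2\,\E\min\{h,\Bin(m,p)\}-h=pm-\delta,\qquad 2\,\E\min\{k,\Bin(m,q)\}=qm+k-\delta .
\]
Apply the second bound of Lemma~\ref{lem:sample} to $S$ and the first to $V$. Then \eqref{eq:count} yields
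\[
\E|A\cap O|\ \ge\ \frac{|G|}m\Big[\frac qp(pm-\delta)+(qm+k-\delta)-2qm\Big]=\frac{|G|}m\Big(k-\frac\delta p\Big).
\]
The third bound and $qm\le k$ give $\E|O|\le k|G|/m$. This proves the first claim, which is trivial if $\delta>pk$. For the second, $|O|\le kr$, so the regret is at most $r\delta/p$. By \eqref{eq:clt}, $\delta=\sqrt{2pk/\pi}+O(1)$ when $m=\lfloor k/q\rfloor$.
\end{proof}

\subsection{The negative result}

\begin{theorem}\label{thm:mixed}
For all $p\in(0,1)$ and $\rho\in(0,1]$, we have $R_\rho(k,p)=\sqrt{2k/(\pi p)}+O(k^{1/10})$.
\end{theorem}

The upper bound is Theorem~\ref{thm:AO}. For the lower bound, observe that almost all of the $k$ best online elements are recognizable from the sample. Only their number is uncertain, with standard deviation about $\sqrt{k/p}$. The adversary releases just enough red elements of this kind to make the visible count a constant, and holds the others until the end. The algorithm must then decide how many borderline elements to take using only the sample.

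\section{Overview for random order}\label{sec:RO}

For $p\in[0,1)$, let $\sigma_p$ be the continuous function on $[p,1]$, positive before time $1$, that solves
\begin{equation}\label{eq:ode}
-\sigma_p'(t)=\frac{(1-p/t)^2}{2\sigma_p(t)}+\sqrt{\frac{1-t}{t}},\qquad \sigma_p(1)=0,
\qquad\text{and set}\qquad c(p)=\frac{\sigma_p(p)}{\sqrt{2\pi q^3}} .
\end{equation}
Lemma~\ref{lem:ode} shows that this is well defined. Substitution shows that $\sigma_{1/2}(t)=\frac12\sqrt{(1-t)/t}$, so $c(1/2)=1/\sqrt\pi$.

\begin{theorem}\label{thm:RO}
For $p\in(0,1)$ we have $R_0(k,p)=c(p)\sqrt k+O(k^{1/3})$. Moreover, $R_0(k,0)=(c(0)+o(1))\sqrt k$. The upper bounds are attained by ordinal algorithms.
\end{theorem}

\begin{corollary}\label{cor:value}
Suppose nonnegative values arrive in random order with no sample, and the goal is to maximize the sum of at most $k$ selected values. The best competitive ratio of an ordinal algorithm is $1-(c(0)+o(1))/\sqrt k$.
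\end{corollary}

We describe the algorithm for $p>0$ and large $k$. Give the online elements increasing times in $(p,1)$, distributed as sorted uniform variables. Set
\begin{equation}\label{eq:par}
\Delta=k^{3/5},\qquad \ell=\lfloor p(k-\Delta)/q\rfloor,\qquad \kappa=k/q,\qquad \lambda(t)=\frac{t-p}q,\qquad \nu(t)=\sqrt{\kappa(1-t)/t}.
\end{equation}
Let $s$ solve the following rescaled form of \eqref{eq:ode}, with a small positive terminal value:
\begin{equation}\label{eq:s}
-s'(t)=\frac{\kappa\lambda(t)^2}{2t^2s(t)}+\frac{\nu(t)}q,\qquad s(1)=k^{1/3}.
\end{equation}
An element is \emph{high} if it is better than the $\ell$-th best sample and \emph{low} if it is worse. The algorithm marks some online elements, and accepts marked elements until it has accepted $k$. Let $L_t$ be $\ell$ plus the number of high online elements up to time $t$. Let $B_t$ count the marked low elements up to time $t$. Define
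\begin{equation}\label{eq:state}
U_t=k+\ell-\frac{L_t}t,\qquad Y_t=\lambda(t)U_t-B_t,\qquad \theta_t^\circ=U_t+\frac{\nu(t)}{s(t)}Y_t ,
\end{equation}
and let $\theta_t$ be the point of $[0,2\Delta]$ closest to $\theta^\circ_t$. An element arriving at time $t$ is marked if it is better than the sample of rank $\ell+\lceil p\theta_{t-}/q\rceil$. In particular, every high element is marked.

Here $U_t$ estimates how many low elements belong to the optimum, and $Y_t$ measures how far we lag behind in taking them. The two terms of \eqref{eq:s} are the two sources of regret: fluctuations in the use of capacity, and uncertainty about borderline elements.

The proof has two steps. We first bound the regret from both sides by the cost of one control problem, in which the controller sees more than comparisons reveal. We then solve that problem up to lower-order terms, using the potential $\E(s(t)\xi-Y_t)^+$ with $\xi$ standard normal. The point is that this family is preserved by the optimization: every term in the drift is a multiple of the same normal density, and only the scalar equation \eqref{eq:s} remains.

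\section{Knowledge of the parameters}\label{sec:know}

The $h$-layer algorithm needs $k$ and $p$. It does not need $n$, $\rho$ or arrival times, and it accesses $M$ only through independence queries on elements already seen. The random-order algorithm needs $n$ only to generate arrival times, so it works without $n$ when uniform times are observed. All lower bounds hold for algorithms that know $n$, $p$ and $\rho$.

\section{Proofs for adversarial order}\label{sec:pfAO}

\subsection{Proof of Lemma~\ref{lem:sample}}\label{sec:lem}

Write $r(\cdot)$ for the rank function of $M$. By Edmonds' theorem~\cite{E65}, $I$ is independent in $M^b$ if and only if $|I\cap Z|\le b\,r(Z)$ for all $Z$. In a contraction $M/F$ we keep the elements of $F$ as loops.

\begin{lemma}\label{lem:gap}
Let $N$ be a matroid and let $H$ be independent in $N^m$. If $T$ contains each element of $H$ independently with probability $x$, then the expected rank of $T$ in $N^b$ is at least $\frac{|H|}m\,\E\min\{b,\Bin(m,x)\}$.
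\end{lemma}

\begin{proof}
Replace $N$ by the direct sum of $m$ copies, which multiplies both sides by $m$. Partition $H$ into $m$ independent sets and shift the parts cyclically across the copies. This splits the copies of $H$ into independent sets $I_1,\dots,I_m$, each of size $a=|H|$.

Let $f(i,b)$ be the expected rank of $T\cap(I_1\cup\dots\cup I_i)$ in the $b$-fold union. A submodular function $g$ satisfies $\E g(T\cap I)\ge(1-x)g(\emptyset)+xg(I)$~\cite[Lemma 2.2]{FMV11}. Also, adding all of $I_i$ to a disjoint independent set of the $(b-1)$-fold union gives an independent set of the $b$-fold union. Hence, for $i,b\ge1$,
\[
f(i,b)\ge(1-x)f(i-1,b)+x\big(f(i-1,b-1)+a\big).
\]
The function $a\,\E\min\{b,\Bin(i,x)\}$ satisfies this recursion with equality, and both functions vanish when $i=0$ or $b=0$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:span}
If $W$ spans $e\notin W$ in $M^b$, then $W$ spans $e$ in $(M/F)^b$ for every $F$.
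\end{lemma}

\begin{proof}
Let $I$ be a basis of $W$ in $M^b$. Since $I\cup\{e\}$ is dependent, some $Z\ni e$ has $|I\cap Z|=b\,r(Z)$. So $I\cap Z$ is a disjoint union of $b$ bases of $Z$ in $M$. Each contains a basis of $Z$ in $M/F$. The union of these smaller bases is independent in $(M/F)^b$ and has size $b\,r_{M/F}(Z)$, so adding $e$ makes it dependent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
List the elements from best to worst as $e_1,\dots,e_n$, and put $G^{(i)}=G\cap\{e_1,\dots,e_i\}$. Call $Z$ \emph{tight at stage $i$} if $|G^{(i)}\cap Z|=m\,r(Z)$. By submodularity, a union of tight sets is tight, so there is a largest tight set $F^{(i)}$. Tight sets stay tight, so $F^{(i)}$ increases with $i$. By Edmonds' theorem, $e_i\in G$ if and only if $e_i\notin F^{(i-1)}$.

Let $F_0\subset\dots\subset F_J$ be the distinct sets $F^{(i)}$, where $F_0$ is the set of loops. Put $G_j=G\cap(F_j\setminus F_{j-1})$ for $1\le j\le J$, and $G_{J+1}=E\setminus F_J$, which is a subset of $G$. For $Z\subseteq G_j$, tightness of $F_{j-1}$ gives
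\[
|Z|+m\,r(F_{j-1})=|G\cap(Z\cup F_{j-1})|\le m\,r(Z\cup F_{j-1}).
\]
So $G_j$ is independent in $(M/F_{j-1})^m$. Let $f_j$ be the rank of $T\cap G_j$ in $(M/F_{j-1})^b$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:fj}
\E f_j\ge\mu|G_j|/m\qquad(1\le j\le J+1).
\end{equation}
We claim that, for every $T$,
\begin{equation}\label{eq:two}
|O\cap G|\ge\sum_{j=1}^{J+1}f_j\qquad\text{and}\qquad |O|\le b\,r(F_J)+f_{J+1}.
\end{equation}

For the first inequality, let $w_i$ be the rank of $T_i=T\cap\{e_1,\dots,e_i\}$ in $(M/F^{(i)})^b$. Then $w_0=0$ and $w_n=f_{J+1}$. Pass from $w_{i-1}$ to $w_i$ in two moves.

First replace $T_{i-1}$ by $T_i$. The rank rises by at most one. If it rises, then $e_i\in T$ and $e_i\notin F^{(i-1)}$, so $e_i\in G$. Moreover, by Lemma~\ref{lem:span}, $T_{i-1}$ does not span $e_i$ in $M^b$, so $e_i\in O$.

Next replace $F^{(i-1)}$ by $F^{(i)}$. If they differ, they are $F_{j-1}$ and $F_j$ for some $j$. Then $G_j\subseteq G^{(i)}$, because $F_j$ is tight at stage $i$. An independent set of $(M/F_{j-1})^b$ inside $F_j$, together with an independent set of $(M/F_j)^b$, is independent in $(M/F_{j-1})^b$. So the rank falls by at least $f_j$. Summing over $i$ gives the first inequality.

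For the second, split $O$ into $b$ independent sets of $M$. Each becomes independent in $M/F_J$ after deleting at most $r(F_J)$ elements. What remains lies in $T\cap G_{J+1}$ and has size at most $f_{J+1}$.

Finally, $|G|/m=r(F_J)+|G_{J+1}|/m$. The first bound of the lemma follows from \eqref{eq:fj} and \eqref{eq:two}. They also give
\[
\E\big[2|O\cap G|-|O|\big]\ge(2\mu-b)\,r(F_J)+\mu|G_{J+1}|/m,
\]
and $\mu\ge2\mu-b$ yields the second bound. The third follows from $\E f_{J+1}\le x|G_{J+1}|$.
\end{proof}

\subsection{Preliminaries for the negative results}

From now on we are in the cardinality case, and $\Top$ denotes the set of the $k$ best online elements.

It suffices to prove lower bounds for ordinal algorithms, by the usual Ramsey argument~\cite{MSM85,KNR20}. Fix $n$, an algorithm and $\varepsilon>0$. Given the set of values seen so far, only finitely many histories are possible. A history specifies which values were samples, the order and rounded times of the others, and the past decisions. Color each set of at most $n$ integers by the list of acceptance probabilities after these histories, rounded down to multiples of $\varepsilon$. Ramsey's theorem gives an infinite set of integers in which the color of a subset depends only on its size. These colors define an ordinal algorithm. On values from this set, the two algorithms can be coupled to agree except with probability $n\varepsilon$. Their regrets differ by at most $kn\varepsilon$, and $\varepsilon$ is arbitrary.

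We also need some facts about an infinite list of elements, ordered from best to worst and sampled independently. With $\ell$ and $\Delta$ as in \eqref{eq:par}, let $X$ be the number of high online elements and put $U=k-X$. Then $X$ is a sum of $\ell$ independent geometric variables, so
\begin{equation}\label{eq:mom}
\E U=\Delta+O(1),\qquad \operatorname{Var}U=\ell q/p^2=k/p+O(\Delta).
\end{equation}
The event $X>j$ says that fewer than $\ell$ of the best $\ell+j$ elements are sampled. Hoeffding's inequality, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:tail}
\Prob(U\notin[0,2\Delta])\le e^{-\Omega(k^{1/5})},\qquad \E U^-+\E(U-2\Delta)^+=O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mixed}}

It remains to prove the lower bound. Fix a large $k$ and an ordinal algorithm, and let $n\to\infty$. Call the best $\lceil2k/q\rceil$ low elements the \emph{window}, and the other low elements the \emph{tail}. Put $K=\lfloor(1-\rho/2)k\rfloor$, and let $g$ be the number of green high online elements. Consider the event
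\[
\mathcal G=\{g\le K\le X\le k,\text{ and the window has at least $k$ online elements}\}.
\]
Given $X$, we have $g\sim\Bin(X,1-\rho)$. By \eqref{eq:tail} and Hoeffding's inequality, $\mathcal G$ fails with probability at most $e^{-\Omega(k^{1/5})}+o_n(1)$.

The adversary presents the red window elements first. If $g\le K\le X$, it picks $K-g$ red high elements uniformly at random and gives them independent uniform times. All other red elements form a final batch, after every other arrival. The algorithm's view before this batch is a function of three parts.
\begin{enumerate}
\item The high elements. Given any $g\le K\le X$, there are $K$ online ones, with independent uniform times. Their order relative to each other and to the $\ell-1$ high samples is uniform. This law does not depend on $(g,X)$.
\item The window. Its sampling, colors and times are independent of the high elements.
\item The sampled and green elements of the tail. Given their two counts, their law is fixed. The counts are multinomial with $n-\ell-X-\lceil2k/q\rceil$ trials, and the unseen red outcome has positive probability. For fixed $X$, their law is within total variation $o_n(1)$ of the law with $n$ trials.
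\end{enumerate}
So the joint law of $X$ and the view is within total variation $e^{-\Omega(k^{1/5})}+o_n(1)$ of a law under which they are independent.

Let $B\in[0,k]$ be the number of low elements accepted before the final batch. On $\mathcal G$, the set $\Top$ consists of all $X$ high online elements and $U$ window elements. If $B<U$, at least $U-B$ of the latter are missed. If $B\ge U$, at most $k-B$ high elements are accepted, so at least $B-U$ are missed. Thus the algorithm misses at least $|B-U|$ elements on $\mathcal G$.

Clip $U$ to $[0,k]$, so that $|B-U|\le k$, pass to the independent law, and undo the clipping with \eqref{eq:tail}. For large $n$ the regret is at least
\[
\min_b\E|b-U|-O(1)\ \ge\ \sqrt{\tfrac2\pi\operatorname{Var}U}-O(1)\ =\ \sqrt{\frac{2k}{\pi p}}-O(k^{1/10}),
\]
by \eqref{eq:clt} and \eqref{eq:mom}. Averaging over the adversary's coins gives a deterministic adversary that does as well. \qed

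\section{Proofs for random order}\label{sec:pfRO}

\subsection{The differential equation}

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:ode} has a unique solution. The solution $\sigma_p^\varepsilon$ with terminal value $\varepsilon>0$ satisfies $0\le\sigma_p^\varepsilon-\sigma_p\le\varepsilon$. Moreover, $c(p)\to c(0)$ as $p\to0$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:ode} is nonincreasing in $\sigma$. So solutions preserve their order, and their distance cannot grow as $t$ decreases. This gives uniqueness. Put $I(t)=\int_t^1\sqrt{(1-u)/u}\,du$. For $\varepsilon>0$ the solution exists, and comparison gives
\[
I(t)\le\sigma_p^\varepsilon(t)\le I(t)+\sqrt{\varepsilon^2+1-t}.
\]
Its decreasing limit as $\varepsilon\downarrow0$ therefore solves \eqref{eq:ode}, and lies within $\varepsilon$ of $\sigma_p^\varepsilon$.

As $p\downarrow0$, comparison shows that $\sigma_p(t)$ increases and stays below $\sigma_0(t)$. The limit solves the equation for $p=0$, so it is $\sigma_0$. For fixed $t\ge p$ we have $\sigma_p(t)\le\sigma_p(p)\le\sigma_0(0)$. Letting $p\to0$ and then $t\to0$ proves the last claim.
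\end{proof}

The function $s$ of \eqref{eq:s} is $\sqrt{k/q^3}\,\sigma_p^\varepsilon$ for a suitable $\varepsilon$. Hence
\begin{equation}\label{eq:sp}
s(t)\ge k^{1/3}\quad\text{for all }t,\qquad s(p)/\sqrt{2\pi}=c(p)\sqrt k+O(k^{1/3}).
\end{equation}

\subsection{Reduction to a control problem}

Let $p>0$. Represent an infinite instance by a unit-rate Poisson process of points $(x,t)\in(0,\infty)\times(0,1)$. Smaller $x$ is better, and points with $t<p$ are samples. Listed by $x$, the points have independent uniform times, as required.

Let $x^*$ be the position of the $\ell$-th sample, and give each low point the \emph{offset} $y=q(x-x^*)$. The offsets and times of low points are independent of $x^*$ and of the high points. Low online points have intensity $dy\,dt/q$ on $(0,\infty)\times(p,1)$. The offsets of low samples have intensity $(p/q)\,dy$.

Let $\F_t$ contain the path of $L$ up to time $t$, the offsets and times of all low points up to time $t$, and any independent randomness. The variable $x^*$ is Gamma with shape $\ell$ and rate $p$, and high online points arrive at rate $x^*$. So given $\F_t$, $x^*$ is Gamma with shape $L_t$ and rate $t$. We draw three consequences.
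\begin{itemize}
\item The process $L$ jumps at rate $Z_t=L_t/t$, and $Z$ is a martingale.
\item Given $\F_t$, $L_1-L_t$ is a sum of $L_t$ independent geometric variables with success probability $t$. Thus $U=k+\ell-L_1$ has conditional mean $U_t$ and conditional variance $Z_t(1-t)/t$.
\item By \eqref{eq:par} and \eqref{eq:mom}, $\E|Z_t-\kappa|=O(\Delta)$, uniformly in $t$.
\end{itemize}

A \emph{policy} marks a low point $(y,t)$ with a predictable probability $a_t(y)$. We only consider policies with $\E B_1<\infty$. The \emph{cost} of a policy is
\[
J=\#\{\text{unmarked low online points with }y\le U\}+(B_1-U)^+ .
\]

\begin{lemma}\label{lem:reduce}
The algorithm of Section~\ref{sec:RO} has regret at most $\E J+O(k^{3/10})$ on every instance, where $J$ is the cost of its marking policy. Conversely, the worst-case regret of any algorithm over $n\ge n_0$ is at least $\inf\E J-O(k^{3/10})$, for every $n_0$.
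\end{lemma}

\begin{proof}
The low points of $\Top$ are the $U^+$ online ones with smallest offsets. Given $U$, the number of low online points with $y\le U$ is Poisson with mean $U^+$. These two sets are nested, so their symmetric difference has expected size at most $\sqrt{\E U^+}=O(k^{3/10})$.

For the upper bound, the algorithm pads its input with infinitely many dummy elements, worse than all real ones, with independent uniform times. It simulates their arrivals and lets accepted dummies use capacity. Only finitely many of them can affect the run. The real $\Top$ is contained in the padded one, so it suffices to treat the infinite instance. There, a missed element is either an unmarked low element, or one of the $(X+B_1-k)^+=(B_1-U)^+$ marked elements that find no capacity. This proves the first claim.

For the converse, take an ordinal algorithm for $n$ elements. Let $P$ consist of the high points, the $\ell$-th sample, and the low points with $y\le2k$. The set $P$ is finite, and it contains $\Top$ except with probability $e^{-\Omega(k)}$. We simulate the algorithm as a policy.

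Draw $n'\sim\Bin(n,p)$. Give the algorithm the samples in $P$, filled up to $n'$ with dummies. Present an online point of $P$ with time $t$ in position $\lceil(n-n')\lambda(t)\rceil$, and put dummies in the other positions. The dummies are worse than $P$ and are in uniformly random relative order. If two points need the same position, or there is no room for $P$, stop marking.

Comparisons involving low points are determined by offsets. Comparisons among high points can be generated by inserting each one at a uniform rank, since given $x^*$ their positions are independent and uniform. So the simulation uses only $\F_t$. Mark the low points that the algorithm accepts.

Compare this with the true input formed by the $n$ best points, conditioning on which elements of $P$ are samples. In the true input, the sample size is $|P\cap S|+\Bin(n-|P|,p)$, and the online points of $P$ occupy uniformly random distinct positions. In the simulation, the sample size is $\Bin(n,p)$ and the positions are independent and uniform. The total variation distance therefore tends to zero as $n\to\infty$.

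The algorithm accepts at most $k-B_1$ high points, so it rejects at least $(B_1-U)^+$ of them. At most $U^-$ high points lie outside $\Top$. With the first paragraph and \eqref{eq:tail}, its regret is at least $\E J-O(k^{3/10})$ for all large $n$.
\end{proof}

\subsection{Solution of the control problem}

\begin{lemma}\label{lem:control}
Every policy has $\E J\ge c(p)\sqrt k-O(k^{1/3})$. The marking policy of Section~\ref{sec:RO} has $\E J\le c(p)\sqrt k+O(k^{1/3})$.
\end{lemma}

\begin{proof}
Let $\xi$ be standard normal, with density $\varphi$ and distribution function $\Phi$. Define $\Psi(t,y)=\E(s(t)\xi-y)^+$. With $z=y/s(t)$ and $\beta=1-\Phi(z)$,
\[
\partial_t\Psi=s'\varphi(z),\qquad \partial_y\Psi=-\beta,\qquad \partial_y^2\Psi=\varphi(z)/s,\qquad |\partial_y^3\Psi|\le1/s^2 .
\]
For any policy define $Y_t$ by \eqref{eq:state}, and let $z_t,\beta_t$ be the values of $z,\beta$ at $(t,Y_t)$. We have $Y_p=0$ and $(B_1-U)^+=Y_1^-$. Also $0\le\Psi(1,y)-y^-\le k^{1/3}$, and $\Psi(p,0)=s(p)/\sqrt{2\pi}$.

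\medskip\noindent\emph{The drift.}
Between jumps, $Y$ moves at speed $U_t/q+\lambda Z_t/t$. It jumps by $-\lambda/t$ at rate $Z_t$, and by $-1$ at rate $\frac1q\int a_t(y)\,dy$. Suppressing the time argument, the drift of $\Psi(t,Y_t)$ is
\[
s'\varphi(z_t)-\frac{\beta_tU_t}q
+Z_t\Big[\Psi\big(Y_t-\tfrac\lambda t\big)-\Psi(Y_t)-\beta_t\tfrac\lambda t\Big]
+\frac1q\int a_t(y)\,dy\,\big[\Psi(Y_t-1)-\Psi(Y_t)\big].
\]
Since $0\le\lambda/t\le1$, Taylor's theorem shows that the third term equals
\[
\frac{\kappa\lambda^2}{2t^2s}\varphi(z_t)+O\Big(\frac{|Z_t-\kappa|}s+\frac{Z_t}{s^2}\Big).
\]
By \eqref{eq:sp} the error has expectation $O(k^{1/3})$. By \eqref{eq:s}, the main part and the first term add up to $-\nu\varphi(z_t)/q$. By convexity, the last bracket lies in $[\beta_t,\beta_t+1/s]$.

Low points arrive independently of the whole path of $L$. So the expected number of unmarked ones with $y\le U$ is
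\[
\frac1q\,\E\int_p^1\!\!\int_0^\infty(1-a_t(y))\,\Prob(U\ge y\mid\F_t)\,dy\,dt .
\]
The function $\Psi$ is Lipschitz in $y$ and the jump rates are integrable, so Dynkin's formula applies. With \eqref{eq:sp} it gives
\begin{equation}\label{eq:master}
\E J=c(p)\sqrt k+\frac1q\,\E\int_p^1\big(H_t-\nu\varphi(z_t)\big)\,dt+\mathcal E+O(k^{1/3}),
\end{equation}
where $0\le\mathcal E\le k^{-1/3}\,\E B_1$ and
\[
H_t=\int_0^\infty\Big[(1-a_t(y))\,\Prob(U\ge y\mid\F_t)+\beta_ta_t(y)\Big]dy-\beta_tU_t .
\]

\medskip\noindent\emph{Optimizing at a fixed time.}
For real $\theta$ put
\[
H_t(\theta)=\E[(U-\theta)^+\mid\F_t]+\beta_t(\theta-U_t).
\]
For $\theta\ge0$ this is the value of $H_t$ when exactly the offsets up to $\theta$ are marked. Since $\Prob(U\ge y\mid\F_t)$ is nonincreasing in $y$, every policy has $H_t\ge\inf_{\theta\ge0}H_t(\theta)$.

Let $W_t$ be the Wasserstein distance between the conditional law of $U$ and the law of $U_t+\nu\xi$. The ratio in \eqref{eq:clt} is bounded for geometric variables with success probability in $[p,1)$. Hence
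\[
\E W_t\le O(1)+\E\Big|\sqrt{Z_t(1-t)/t}-\nu\Big|=O(k^{1/10}).
\]
Replacing $U$ by $U_t+\nu\xi$ changes $H_t(\theta)$ by at most $W_t$. After this replacement, the derivative in $\theta$ is $\beta_t-1+\Phi((\theta-U_t)/\nu)$. So the minimum is attained at $U_t+\nu z_t=\theta_t^\circ$, and equals
\[
\nu\big(\varphi(z_t)-z_t\beta_t\big)+\beta_t\nu z_t=\nu\varphi(z_t).
\]
Therefore
\begin{equation}\label{eq:H}
\inf_\theta H_t(\theta)\ge\nu\varphi(z_t)-W_t,\qquad H_t(\theta_t^\circ)\le\nu\varphi(z_t)+W_t .
\end{equation}
The first inequality and \eqref{eq:master} prove the lower bound.

\medskip\noindent\emph{The algorithm's policy.}
If $\theta_t^\circ<0$, then $H_t(\theta_t^\circ)\ge(1-\beta_t)U_t=H_t(0)-\E[U^-\mid\F_t]$. If $\theta_t^\circ>2\Delta$, then $H_t(2\Delta)\le H_t(\theta_t^\circ)+\E[(U-2\Delta)^+\mid\F_t]$. By \eqref{eq:tail}, replacing $\theta^\circ_t$ by $\theta_t$ costs $O(1)$ in expectation.

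Let $y_i$ be the offset of the $i$-th low sample, with $y_0=0$. The algorithm's actual threshold is $y_i$ for $i=\lceil p\theta_t/q\rceil$. It differs from $\theta_t$ by at most
\[
D=q/p+\max_{i\le\lceil2p\Delta/q\rceil}|y_i-qi/p| ,
\]
and $\E D=O(\sqrt\Delta)$ by Doob's inequality. The function $H_t(\cdot)$ is $1$-Lipschitz, so \eqref{eq:H} gives $\E[H_t-\nu\varphi(z_t)]\le O(k^{3/10})$. Finally, $\E B_1\le2\Delta+\E D$, so $\mathcal E=O(k^{4/15})$. Now \eqref{eq:master} proves the upper bound.
\end{proof}

Lemmas~\ref{lem:reduce} and~\ref{lem:control} prove Theorem~\ref{thm:RO} for $p>0$.

\subsection{The case without samples}

\begin{proof}[Proof of Theorem~\ref{thm:RO} for $p=0$]
Fix $\eta\in(0,1)$, and put $k_1=\lceil\eta k\rceil$ and $k_2=k-k_1$. Call an element \emph{early} if its time is at most $\eta$ and \emph{late} otherwise. Let $C\sim\Bin(k,\eta)$ count the early elements of $\Top$, so that $\E|C-k_1|\le\sqrt{\eta k}+1$. Let $\Top'$ be the set of the $k_2$ best late elements.

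For the lower bound, take an algorithm with $k$ choices and no sample, and let $n\ge k$. Build an algorithm with sampling rate $\eta$ and $k_2$ choices: feed the sample to the first algorithm in random order, and then copy its first $k_2$ late acceptances. We have $|\Top'\setminus\Top|\le(C-k_1)^+$. The number of late acceptances beyond $k_2$ is at most $(k_1-C)^+$ plus the number of early misses. So the regret grows by at most $\E|C-k_1|$. The case $p=\eta$ then gives
\[
\liminf_k R_0(k,0)/\sqrt k\ \ge\ c(\eta)\sqrt{1-\eta}-\sqrt\eta .
\]

For the upper bound, pad the instance as before. Mark an early element arriving at time $t$ if $t\ge k^{-2/3}$ and its rank among the elements seen so far is at most $kt$. Accept the first $k_1$ marked early elements. Then run the algorithm of Section~\ref{sec:RO} with $k_2$ choices, using the early elements as its sample.

If the $i$-th best element arrives at time $t$, its rank among those seen is $1+\Bin(i-1,t)$. Moreover,
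\[
t\sum_{i\le k}\Prob\big(\Bin(i-1,t)\ge\lfloor kt\rfloor\big)=\E\big(\Bin(k,t)-\lfloor kt\rfloor\big)^+\le\sqrt{kt}+1 .
\]
Integrating, the expected number of unmarked early elements of $\Top$ is at most $d=k^{1/3}+2\sqrt{\eta k}+\ln k$. Similarly, $t\sum_{i\ge1}\Prob(\Bin(i-1,t)<\lfloor kt\rfloor)=\lfloor kt\rfloor$, so at most $\eta k$ early elements are marked in expectation. Hence at most $d$ marked early elements lie outside $\Top$ in expectation.

The expected number of marked early elements that find no capacity is thus at most $d+\E(C-k_1)^+$. At most $(k_1-C)^+$ late elements of $\Top$ lie outside $\Top'$. The total regret is therefore at most
\begin{equation}\label{eq:zero}
\big(c(\eta)\sqrt{1-\eta}+5\sqrt\eta+o(1)\big)\sqrt k .
\end{equation}
Let $k\to\infty$ and then $\eta\to0$, using Lemma~\ref{lem:ode}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
An ordinal algorithm behaves the same on all instances of a given size. Make the best $k$ values arbitrarily close to $1$ and the others arbitrarily close to $0$. Its ratio is then at most $1-R_0(k,0)/k$, up to an arbitrarily small error.

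For the converse, use the algorithm of the preceding proof on the padded instance, and let $R$ be the bound \eqref{eq:zero}. Fix $\gamma\in(0,1)$ and put $j_0=\lfloor(1-\gamma)k\rfloor$. Let $\mathcal G$ be the event that both of the following hold:
\begin{itemize}
\item for every $t\in[k^{-2/3},\eta]$, at most $kt$ of the best $j_0$ elements have arrived by time $t$;
\item fewer than $\ell$ of them are early, where $\ell=(1-o(1))\eta k$ is the parameter of the second phase.
\end{itemize}
Chernoff's inequality and a union bound over the multiples of $1/k$ give $\Prob(\mathcal G^c)=o(1/\sqrt k)$.

On $\mathcal G$, each of the best $j_0$ elements is marked exactly when it arrives after time $k^{-2/3}$. Permuting their arrival times preserves $\mathcal G$, the treatment of all other elements, and the times of all acceptances. So they all have the same probability of being missed on $\mathcal G$, and this probability is at most $R/j_0$.

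It follows that, for every $j\le k$, the expected number of misses among the best $j$ elements is at most $j\,(R/j_0+\Prob(\mathcal G^c))$. For $j>j_0$ this holds simply because the total is at most $R$. Let $v_1\ge\dots\ge v_k$ be the best values, with dummies worth zero, and put $v_{k+1}=0$. Multiplying these inequalities by $v_j-v_{j+1}$ and summing shows that the competitive ratio is at least $1-R/j_0-o(1/\sqrt k)$. Let $k\to\infty$ and then $\gamma,\eta\to0$.
\end{proof}

\end{document}
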